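# A short proof of global bifurcation for stratified capillary–gravity waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walsh proved that a continuum of steady periodic stratified water waves with surface tension bifurcates from a laminar flow. It either reaches another laminar flow or contains waves whose horizontal velocity approaches the wave speed or $-\infty$. We give a short proof of this theorem, including its assertion about global curves, under weaker hypotheses. The only elliptic theory needed is that of the linear Dirichlet problem. The a priori bounds come from evaluating the surface condition at the extrema of the profile and of its slope.

## 1. The problem and the theorem

Fix $g,c,L,\sigma>0$, $p_0<0$, $\alpha\in(0,1)$ and an integer $m\ge0$. Let $\rho\in C^{m+1,\alpha}([p_0,0])$ be positive and nonincreasing, and let $\beta\in C^{m,\alpha}([0,|p_0|])$. Write $\langle\cdot\rangle$ for the mean over a period, and put
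$$k=2\pi/L,\qquad B(p)=\int_0^p\beta(-s)\,ds,\qquad B_{\min}=\min_{[p_0,0]}B.$$

A *wave* is an $L$-periodic solution of the steady Euler equations
$$u_x+v_y=0,\quad \mathsf D\varrho=0,\quad \varrho\,\mathsf Du=-P_x,\quad \varrho\,\mathsf Dv=-P_y-g\varrho,\qquad \mathsf D=(u-c)\partial_x+v\partial_y,$$
in $-d<y<\eta(x)$, with $u<c$ and $\langle\eta\rangle=0$. On the bed $v=0$. On the surface $v=(u-c)\eta'$ and $P=P_{\rm atm}-\sigma\eta''(1+\eta'^2)^{-3/2}$.

The data $p_0,\rho,\beta$ are prescribed through the pseudo-stream function $\psi$, where $\nabla\psi=\sqrt\varrho\,(-v,u-c)$. We require $\psi=0$ on the surface, $\psi=-p_0$ on the bed, and
$$\varrho=\rho(-\psi),\qquad P+\tfrac12|\nabla\psi|^2+g\varrho y=P_{\rm atm}+\tfrac12\lambda+B(-\psi).$$
The constants $\lambda$ and $d$ are unknown. Walsh's parameter is $Q=\lambda+2g\rho(0)d$.

Given $\psi$, these formulas define $u,v,\varrho,P$, and the kinematic equations hold automatically. Since $\varrho\,\mathsf D(u,v)=\frac12\nabla|\nabla\psi|^2-\Delta\psi\,\nabla\psi$, the momentum equations reduce to
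$$\Delta\psi=gy\rho'(-\psi)-\beta(\psi).\tag{1}$$

Following Dubreil-Jacotin, write the streamline $\psi=-p$ as a graph $y=w(q,p)$ over $q=x$. The function $w$ is defined on $S=(\mathbb R/L\mathbb Z)\times[p_0,0]$, with $w(\cdot,0)=\eta$, $w(\cdot,p_0)=-d$ and $\nabla\psi=(w_q,-1)/w_p$. By the chain rule, the problem becomes
$$\Big(\frac{w_q}{w_p}\Big)_q-\Big(\frac{1+w_q^2}{2w_p^2}\Big)_p=g\rho'(p)w-\beta(-p)\quad\text{in }S,\tag{2a}$$
$$\frac{\sigma\eta''}{(1+\eta'^2)^{3/2}}=\frac{1+\eta'^2}{2w_p^2}+g\rho(0)\eta-\frac\lambda2\quad\text{on }p=0,\tag{2b}$$
$$\langle\eta\rangle=0.\tag{2c}$$

Define
$$X_j=\{w\in C^{j,\alpha}(S): w\text{ is even in }q\text{ and constant on }p=p_0\},$$
$$O_j=\mathbb R\times\{w\in X_j:w_p>0\}.$$
Put $X=X_{m+2}$, and let $Z\subset O_{m+2}$ be the set of solutions $(\lambda,w)$ of (2). Each point of $Z$ defines $\psi$ by $\psi(q,w(q,p))=-p$, and hence a wave:
$$u=c-\frac1{\sqrt\rho\,w_p},\qquad v=-\frac{w_q}{\sqrt\rho\,w_p},\qquad\varrho=\rho(p).\tag{3}$$
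Here $u,v,\varrho\in C^{m+1,\alpha}$ and $\eta\in C^{m+2,\alpha}$. For $m=1$ this is the solution space $\mathscr S$ of [W]. As there, waves on different domains are compared in the coordinates $(q,p)$. The tuple $(u,v,\varrho,\eta,Q)$ then depends analytically on $(\lambda,w)$ and determines it continuously, so we identify the two. A wave is *laminar* if $w_q\equiv0$.

Set
$$b=\tfrac12g\|\rho'\|_\infty p_0^2,\qquad\lambda_0=-2B_{\min}+b^{2/3},\qquad\lambda_1=-2B_{\min}+\big(b+g\rho(0)|p_0|\big)^{2/3}.$$
For each $\lambda>\lambda_0$ there is exactly one laminar solution $(\lambda,Y_\lambda)$, by Lemma 3 below. With $a=1/Y_\lambda'$, consider for $n\ge1$ the problem
$$(a^3M')'=(n^2k^2a+g\rho')M,\quad M(p_0)=0,\quad (a^3M')(0)=\big(g\rho(0)+\sigma n^2k^2\big)M(0).\tag{4}$$
Let $\Sigma_1$ be the set of $\sigma>0$ for which there is $\lambda_*>\lambda_0$ such that (4) has a nonzero solution for $n=1$ and for no $n\ge2$.

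An *analytic path* is a continuous, locally injective map on $[0,\infty)$ that becomes real-analytic near each $s>0$ after a homeomorphic change of parameter.

**Theorem.** *The set $\Sigma_1$ contains a half-line $(\sigma_c,\infty)$. If $\sigma\in\Sigma_1$, the laminar flow $z_*=(\lambda_*,Y_{\lambda_*})$ lies in the closure in $Z$ of the nonlaminar waves. Let $\mathcal C$ be its connected component in that closure.*

**(a)** *Either* (i) *$\mathcal C$ contains a second laminar flow, or along some sequence in $\mathcal C$*
$$\text{(ii)}\ \ \max u_n\uparrow c\qquad\text{or}\qquad\text{(iii)}\ \ \min u_n\downarrow-\infty.$$

**(b)** *There is an analytic path $\kappa:[0,\infty)\to\mathcal C$ with $\kappa(0)=z_*$, whose surface is $s\cos kx+O(s^2)$ as $s\to0$. Outside a discrete set of $s$, the wave $\kappa(s)$ has minimal period $L$. Either $\kappa$ is periodic, so that its image $\mathcal K$ is a closed loop, or* (ii) *or* (iii) *occurs along $\mathcal K$.*

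**(c)** *All waves in $\mathcal C$ are $L$-periodic, with $u,\varrho,\eta$ even and $v$ odd in $x$.*

This contains the main theorem of [W], "Global Continuum from Simple Bifurcation". Walsh's hypothesis (L-B) says that (4) has a nonzero solution with $n=1$ for some $\lambda>-2B_{\min}+\epsilon_0$, where his constant satisfies
$$\epsilon_0^{3/2}\ge\max\{4b,\ 8g\rho(0)|p_0|\}.\tag{5}$$
Such a $\lambda$ exceeds $\lambda_1$. Lemma 4 therefore shows that every $\sigma$ satisfying (L-B) lies in our half-line.

Walsh assumes $\beta\in C^{3,\alpha}$, whereas $C^{1,\alpha}$ suffices here for $m=1$. His statement lists $\rho\in C^{1,\alpha}$, but membership in $\mathscr S$ forces $\rho\in C^{2,\alpha}$, which his local theorem assumes. The cases $m=0,1$ cover both.

## 2. Earlier work and what is new

Walsh's proof [W] builds on Constantin–Strauss [CS], Wahlén [Wa] and his own work on gravity waves [W0]. To my knowledge it is the only previous proof of this theorem.

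Later authors used surface tension to write related problems as "identity plus compact":

- Henry and A.-V. Matioc [HM] treat stratified flows, allowing stagnation, by a reduction to the boundary that needs a monotonicity assumption.
- Wahlén and Weber [WW] treat constant density, allowing overhanging waves, by conformal mapping and a Babenko-type equation.
- Other settings are treated in [ASW] and [HTW].

In [HM] and [WW] the prescribed functions are composed with the unknown. The operators are then not analytic for Hölder data, so those formulations do not give (b). In streamline coordinates, the operator $1-\partial_q^2$ was inverted on the surface in [MM] and [EKLM] to study local bifurcation.

I combine that inversion with the classical Leray–Schauder freezing of coefficients. The new points are the three replacements below.

| Step | In [W] | Here |
|---|---|---|
| Fredholm property, properness, degree | Schauder estimates for Venttsel conditions, a nonlocal interior term, Agmon estimates, Kielhöfer degree | One fixed-point map that is both compact and analytic (Lemma 1) |
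| A priori bounds | Nonlinear Venttsel estimates of Luo–Trudinger, with blow-up of $Q$ and of the curvature treated separately | Equation (2b) at the extrema of $\eta$ and $\eta'$, then one linear estimate (Proposition 2) |
| Simplicity of the kernel | Indefinite inner products and lemmas from [W0] | One minimum formula, monotone in $\lambda$ and, for $\lambda>\lambda_1$, in $n$ (Lemma 4) |

The laminar family and its monotonicity are from [W0], and the degree argument is Rabinowitz's [R]. Both are proved again below. No result about water waves is assumed.

### Standard tools

**Linear Dirichlet problem** [GT, Theorems 6.14, 6.19, 8.33]. These results apply on $S$, which is diffeomorphic to a closed annulus.

- For $j\ge0$, a strictly elliptic operator with $C^{j,\alpha}$ coefficients and no zeroth-order term, together with the boundary trace, is an isomorphism $C^{j+2,\alpha}(S)\to C^{j,\alpha}(S)\times C^{j+2,\alpha}(\partial S)$.
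- Let $0<\gamma<1$, and let $\Psi\in C^{1,\gamma}$ solve $\operatorname{div}(\mathsf A\nabla\Psi)=f$ and be constant on each boundary component. Then $\|\Psi\|_{C^{1,\gamma}}\le C(\|\Psi\|_\infty+\|f\|_\infty)$. Here $C$ depends only on the domain, $\gamma$, the ellipticity constant and $\|\mathsf A\|_{C^\gamma}$.

**Local bifurcation** [CR; BT, Theorem 8.3.1]. Let $f(\mu,\xi)$ be a real-analytic map between Banach spaces, defined on an open set $U\ni(\mu_*,0)$, with $\mu\in\mathbb R$ and $f(\mu,0)=0$. Suppose that $f_\xi(\mu_*,0)$ is Fredholm of index zero with kernel $\mathbb R\phi$, and that $f_{\mu\xi}(\mu_*,0)\phi$ is not in its range. Let $\ell$ be a bounded functional with $\ell\phi=1$. Then the zeros near $(\mu_*,0)$ are the line $\xi=0$ and an analytic arc $(\mu(s),s(\phi+\chi(s)))$, where $\mu(0)=\mu_*$, $\chi(0)=0$ and $\ell\chi(s)=0$.

**Analytic continuation** [D; BT, Theorem 9.1.1]. Suppose in addition that:

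- $\mathbb R\times\{0\}\subset U$ and $\mu(s)$ is nonconstant;
- $f_\xi$ is Fredholm of index zero at every zero of $f$;
- bounded closed subsets of $f^{-1}(0)$ are compact.

Then an initial piece of the half-arc $s\ge0$ extends to an analytic path in $f^{-1}(0)$. This path is periodic or lies in no compact subset of $U$.

**Leray–Schauder index** [GD]. Let $T(\lambda,w)$ be continuous and locally compact. A compact, relatively open set of fixed points of $T(\lambda,\cdot)$ has an additive integer index $i$. Let $J$ be a compact interval. If $A$ is compact and relatively open among the fixed points with $\lambda\in J$, then the index of its slice $A_\lambda$ is constant on $J$. At a nondegenerate fixed point the index is the degree $\pm1$ of $I-T_w$. This degree is multiplicative and locally constant on invertible operators of the form identity plus compact.

**Šura-Bura's theorem** [Re]. In a locally compact Hausdorff space, a compact component has a neighbourhood base of compact open sets.

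## 3. A compact analytic fixed-point equation

The left side of (2a) equals $A_ww$, where
$$A_w=\frac1{w_p}\partial_q^2-\frac{2w_q}{w_p^2}\partial_q\partial_p+\frac{1+w_q^2}{w_p^3}\partial_p^2.$$
This operator is elliptic when $w_p>0$, since its coefficient matrix has determinant $w_p^{-4}$. Let $R(\lambda,w)$ be $(1+\eta'^2)^{3/2}$ times the right side of (2b). Then (2) reads
$$G(\lambda,w):=\big(A_ww-g\rho'w+\beta(-p),\ \ \sigma\eta''-R,\ \ \langle\eta\rangle\big)=0.$$
Define
$$\mathcal L_w\xi=\big(A_w\xi,\ \ (\sigma\xi_{qq}-\xi)|_{p=0},\ \ \xi|_{p=p_0}\big),$$
$$T(\lambda,w)=\mathcal L_w^{-1}\big(g\rho'w-\beta(-p),\ \ R-\eta,\ \ -d-\langle\eta\rangle\big).$$

**Lemma 1.** *For $1\le j\le m+1$, the map $T:O_j\to X_{j+1}$ is well defined and analytic. On $O_{m+2}$,*
$$F(\lambda,w):=w-T(\lambda,w)=\mathcal L_w^{-1}G(\lambda,w),\tag{6}$$
*so $Z=F^{-1}(0)$. The map $T:O_{m+2}\to X$ is locally compact and has compact derivatives.*

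*Proof.* The operator $\mathcal L_w$ is an isomorphism from $X_{j+1}$ onto the even elements of $C^{j-1,\alpha}(S)\times C^{j-1,\alpha}(\mathbb R/L\mathbb Z)\times\mathbb R$. To invert it, first solve the periodic ordinary differential equation for $\xi(\cdot,0)$, and then solve the Dirichlet problem for $A_w$. Evenness follows from uniqueness.

The coefficients of $\mathcal L_w$ and the data in the definition of $T$ involve at most first derivatives of $w$. They are formed by bounded linear operations, products, and powers of positive functions. Hence they are analytic in $(\lambda,w)$ with values in $C^{j-1,\alpha}$. Operator inversion is analytic, so $T$ is analytic.

Applying $\mathcal L_w$ to $w-T$ gives (6). The last assertion holds because $T$ factors through the compact inclusion $X_{m+2}\subset X_{m+1}$. ∎

## 4. The horizontal velocity controls the wave

**Proposition 2.** *For a subset of $Z$, the following are equivalent:*

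1. *it is bounded in $\mathbb R\times X$;*
2. *for some $\delta>0$, all its elements satisfy $\delta\le w_p\le1/\delta$;*
3. *it is relatively compact in $Z$.*

*Proof.* Clearly 3 implies 1.

*2 implies 3.* The thickness $h=\eta+d=\int_{p_0}^0w_p\,dp$ lies between $\delta|p_0|$ and $|p_0|/\delta$. So does its mean $d$. Hence $|w|\le|p_0|/\delta$. Now evaluate (2b) at three kinds of points.

- At a minimum of $\eta$ we have $\eta\le0$, $\eta'=0$, $\eta''\ge0$. Hence $\lambda\le w_p^{-2}\le\delta^{-2}$.
- At a maximum of $\eta$ we have $\eta\ge0$, $\eta'=0$, $\eta''\le0$. Hence $\lambda\ge w_p^{-2}\ge\delta^2$.
- At an extremum of $\eta'$ we have $\eta''=0$. Hence $1+\eta'^2=w_p^2\,(\lambda-2g\rho(0)\eta)$ there.

Thus $\lambda$ and $\|\eta'\|_\infty$ are uniformly bounded. By (2b), so is $\|\eta''\|_\infty$.

By (1), $\Delta\psi$ is uniformly bounded. On the fixed cylinder $0\le t\le1$, the function $\Psi(x,t)=\psi(x,th(x)-d)$ satisfies
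$$\operatorname{div}(\mathsf A\nabla\Psi)=h\,\Delta\psi,\qquad\mathsf A=\begin{pmatrix}h&-th'\\-th'&(1+t^2h'^2)/h\end{pmatrix}.$$
The matrix $\mathsf A$ is positive, has determinant one, and is bounded in $C^1$. Also $|\Psi|\le|p_0|$, and $\Psi$ is constant on each boundary component. Fix $\gamma\in(\alpha,1)$. The linear estimate bounds $\Psi$ in $C^{1,\gamma}$, and therefore bounds $\nabla\psi$ in $C^\gamma$ as a function of $(x,t)$.

We have $|\psi_y|\ge\delta$ and $\nabla w=-(\psi_x,1)/\psi_y$, evaluated at $t=(w+d)/h$. So $\nabla w$ is bounded, which makes $t$ uniformly Lipschitz in $(q,p)$. The same formula then bounds $\nabla w$ in $C^\gamma$.

Every sequence in the set thus has a subsequence converging in $\mathbb R\times X_1$, and the limit satisfies $w_p\ge\delta$. Since $w_n=T(\lambda_n,w_n)$, Lemma 1 gives convergence in $X_2$, then in $X_3$, and so on up to $X$. The limit lies in $Z$.

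*1 implies 2.* Only the lower bound needs proof. Put $e(p)=\langle(1+w_q^2)/w_p^2\rangle$. The left side of (2b) is the derivative of a periodic function, so averaging (2) in $q$ gives
$$e'=2\beta(-p)-2g\rho'\langle w\rangle,\qquad e(0)=\lambda.$$
Hence $\langle w_p^{-2}\rangle\le e$ is uniformly bounded. Let $C>0$ bound $|w_{pq}|$. If $w_p(q,p)=\varepsilon$, then
$$L\,e(p)\ge\int_0^L(\varepsilon+Ct)^{-2}\,dt.$$
The right side tends to infinity as $\varepsilon\to0$, so $\varepsilon$ is bounded away from zero. ∎

By (3), **any subset of $Z$ that is not relatively compact contains a sequence satisfying (ii) or (iii).** Also, bounded closed subsets of $Z$ are compact, so $Z$ is locally compact.

## 5. The bifurcation point

A dot denotes $\partial_\lambda$. Single integrals without limits are over $[p_0,0]$.

**Lemma 3.** *For $\lambda>\lambda_0$ there is exactly one laminar solution $Y_\lambda$. It depends analytically on $\lambda$ in $X$. The function $a=1/Y_\lambda'$ satisfies $a^2\ge\lambda+2B_{\min}$ and $\dot a>0$.*

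*Proof.* For laminar flows, (2) is the initial value problem for $Y$ and $e=a^2$:
$$Y'=e^{-1/2},\qquad e'=2\beta(-p)-2g\rho'Y,\qquad Y(0)=0,\quad e(0)=\lambda.$$
Solve it downward from $p=0$. While the solution exists, $Y\le0$, so
$$e(p)=\lambda+2B(p)+2g\int_p^0\rho'Y\ge\lambda+2B_{\min}>b^{2/3}.$$
This bounds $Y'$, and hence $Y$ and $e$. The solution therefore exists on $[p_0,0]$.

The system is analytic in $(Y,e)$, so the solution is analytic in $\lambda$ with values in $C^0$. Repeated use of the equations upgrades this to $Y_\lambda\in C^{m+2,\alpha}$. Differentiating in $\lambda$ gives
$$\dot e(p)=1-g\int_p^0|\rho'(r)|\int_r^0a^{-3}\dot e\,dt\,dr.$$
Suppose $\dot e$ has a zero, and let $p$ be the largest one. On $[p,0]$ we have $\dot e\ge0$, and hence $\dot e\le1$. Then $\dot e(p)\ge1-b/\min a^3>0$, a contradiction. ∎

If $M(p_0)=0$, then $M(p)^2\le(p-p_0)\int M'^2$. Consequently
$$I_\lambda(M):=\int(a^3M'^2+g\rho'M^2)\ \ge\ \theta\int M'^2\ \ge\ \frac{\theta}{|p_0|}M(0)^2,\tag{7}$$
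where $\theta=(\lambda+2B_{\min})^{3/2}-b>0$. For $n\ge1$ define
$$\sigma_n(\lambda)=\min\Big\{\frac{I_\lambda(M)-g\rho(0)}{n^2k^2}+\int aM^2\ :\ M\in H^1,\ M(p_0)=0,\ M(0)=1\Big\}.\tag{8}$$

**Lemma 4.** *Problem (4) has a nonzero solution exactly when $\sigma=\sigma_n(\lambda)$. Its solutions are then the multiples of the minimizer in (8). With $\sigma_c=\sigma_1(\lambda_1)$, the function $\sigma_1$ maps $(\lambda_1,\infty)$ onto $(\sigma_c,\infty)$, and this half-line lies in $\Sigma_1$.*

*Proof.* By (7), the functional in (8) is coercive and strictly convex. Its minimizer is thus the unique solution of the differential equation in (4) with $M(p_0)=0$ and $M(0)=1$. Every solution vanishing at $p_0$ is a multiple of it. Integration by parts gives
$$n^2k^2\sigma_n(\lambda)=(a^3M')(0)-g\rho(0),$$
which proves the first two assertions.

The function $\sigma_1$ is continuous, by coercivity and the continuity of $a$ in $\lambda$. It is strictly increasing because $\dot a>0$, and it tends to infinity by (7). For $\lambda\ge\lambda_1$ the numerator in (8) is nonnegative by (7), so $\sigma_c>0$. For $\lambda>\lambda_1$ it is positive, so $\sigma_n(\lambda)<\sigma_1(\lambda)$ for all $n\ge2$. ∎

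From now on fix $\sigma\in\Sigma_1$. Let $M$ be the minimizer for $n=1$, $\lambda=\lambda_*$, and put
$$\phi=M(p)\cos kq,\qquad\ell w=2\langle w(\cdot,0)\cos kq\rangle.$$
We also regard $\ell$ as a functional on $\mathbb R\times X$. It vanishes on laminar flows, and $\ell\phi=1$.

**Lemma 5.** *Near $z_*$, the set $Z$ consists of the laminar curve and an analytic arc $z(s)$, $|s|<\varepsilon$. This arc has $z(0)=z_*$, $\ell z(s)=s$, and surface $s\cos kq+O(s^2)$. The full derivative $DF(z(s))$ is onto for $s\ne0$. The index of the fixed point $Y_\lambda$ changes sign at $\lambda_*$.*

*Proof.* Linearizing the divergence form (2a), we find that $E_\lambda=G_w(\lambda,Y_\lambda)$ is
$$E_\lambda\xi=\Big((a^3\xi_p)_p+a\xi_{qq}-g\rho'\xi,\ \ \big(\sigma\xi_{qq}+a^3\xi_p-g\rho(0)\xi\big)\big|_{p=0},\ \ \langle\xi(\cdot,0)\rangle\Big).$$

*Kernel.* Expand an element of the kernel in a cosine series. The zeroth coefficient solves a homogeneous second-order equation with zero Cauchy data at $p=0$, so it vanishes. The other coefficients solve (4). Hence $\ker E_{\lambda_*}=\mathbb R\phi$.

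*Transversality.* Put $\Lambda(f_1,f_2,f_3)=-\iint_Sf_1\phi+\int_{p=0}f_2\phi\,dq$. Integration by parts gives
$$\Lambda E_\lambda\xi=\iint_S\big(a^3\xi_p\phi_p+a\xi_q\phi_q+g\rho'\xi\phi\big)-\int_{p=0}\big(\sigma\xi_q\phi_q+g\rho(0)\xi\phi\big)\,dq.$$
At $\lambda_*$ this vanishes for every $\xi\in X$, as one sees by moving the derivatives onto $\phi$. The term on the bed drops out because $\xi$ is constant there and $\langle\phi_p\rangle=0$. On the other hand,
$$\Lambda\dot E_{\lambda_*}\phi=\iint_S\dot a\,(3a^2\phi_p^2+\phi_q^2)>0.$$
So $\dot E_{\lambda_*}\phi$ is not in the range of $E_{\lambda_*}$.

By (6), $D_\lambda:=F_w(\lambda,Y_\lambda)=\mathcal L_{Y_\lambda}^{-1}E_\lambda$. Thus $\ker D_{\lambda_*}=\mathbb R\phi$, and $\dot D_{\lambda_*}\phi$ is not in the range of $D_{\lambda_*}$. Since $D_\lambda$ is identity plus compact, the local bifurcation theorem applies to $F(\lambda,Y_\lambda+\xi)$ and gives the arc. Moreover, the map
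$$\mathbb R\times\ker\ell\to X,\qquad(t,\chi)\mapsto t\,\dot D_{\lambda_*}\phi+D_{\lambda_*}\chi\tag{9}$$
is an isomorphism.

*Surjectivity.* The map $s^{-1}F(\lambda,Y_\lambda+s(\phi+\chi))$ extends analytically to $s=0$. Its derivative in $(\lambda,\chi)$ at $(s,\lambda,\chi)=(0,\lambda_*,0)$ is (9). This derivative remains onto along the arc if $\varepsilon$ is small. For $s\neq0$ its range lies in that of $DF(z(s))$.

*Index.* Let $\Pi\xi=(\ell\xi)\phi$, and factor
$$D_\lambda=H_\lambda\big(I-\Pi+(\lambda-\lambda_*)\Pi\big),\qquad H_\lambda=D_\lambda(I-\Pi)+\frac{D_\lambda\Pi}{\lambda-\lambda_*}.$$
The operator $H_\lambda$ is identity plus compact. It extends continuously to $\lambda_*$, where it is invertible by (9). Its degree is therefore constant near $\lambda_*$. The second factor has degree $\operatorname{sgn}(\lambda-\lambda_*)$. ∎

## 6. Proof of the theorem

Lemma 4 gives the half-line. Part (c) follows from (3) and the evenness of $w$.

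### Part (a)

Let $\mathcal T\subset Z$ be the closed set of all laminar solutions, and let $\mathcal N$ be the closure of $Z\setminus\mathcal T$ in $Z$. By Lemma 5, $z_*$ is an isolated point of $\mathcal N\cap\mathcal T$.

Suppose (a) fails. Then $\mathcal C$ is compact by Proposition 2, and $\mathcal C\cap\mathcal T=\{z_*\}$. By Šura-Bura's theorem there is a compact set $A\supset\mathcal C$, open in $\mathcal N$, with $A\cap\mathcal T=\{z_*\}$.

Use subscripts for restriction in $\lambda$. Choose $J=[\lambda_-,\lambda_+]\subset(\lambda_0,\infty)$, with $\lambda_*$ in its interior, so small that $\mathcal N\cap\mathcal T_J=\{z_*\}$. The compact set $A_J\cup\mathcal T_J$ is open in $Z_J$, because its complement is the closed set $(\mathcal N\setminus A)_J$. Hence
$$i(A_{\lambda_-})+i(Y_{\lambda_-})=i(A_{\lambda_+})+i(Y_{\lambda_+}).$$

The set $A\setminus\{z_*\}=A\setminus\mathcal T$ is open in $Z$. So $i(A_\lambda)$ is constant on each side of $\lambda_*$. Both constants are zero, since $A_\lambda$ is empty for large $|\lambda|$. Thus $i(Y_{\lambda_-})=i(Y_{\lambda_+})$, contradicting Lemma 5.

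### Part (b)

We use the identity principle along analytic paths: if $h$ is an analytic function and $\kappa$ is an analytic path, then $h\circ\kappa$ either vanishes identically or has only isolated zeros in $(0,\infty)$.

The continuation theorem asks for a whole line of trivial solutions and a nonconstant parameter. One extra scalar equation supplies both. (For a version of the theorem without a trivial line, see [CWW].) Fix $s_0\in(0,\varepsilon)$ and put $z_0=z(s_0)$. For $\mu\in\mathbb R$ and $\zeta\in O_{m+2}-z_0$, define
$$f(\mu,\zeta)=\big((\mu-\ell\zeta)\,\ell\zeta,\ \ F(z_0+\zeta)\big)\in\mathbb R\times X.$$
This analytic map satisfies all the hypotheses:

- $f(\mu,0)=0$ for every $\mu$, and $f_\zeta$ is identity plus compact on $\mathbb R\times X$.
- $DF(z_0)$ is onto and Fredholm of index one. Hence $f_\zeta(0,0)$ has kernel $\mathbb Rz'(s_0)$ and range $\{0\}\times X$.
- $f_{\mu\zeta}(0,0)z'(s_0)=(1,0)$ is not in that range.
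- The bifurcating arc is $(\mu,\zeta)=(t,\ z(s_0+t)-z_0)$, on which $\mu$ is nonconstant.
- Bounded closed subsets of $f^{-1}(0)$ are compact, by Proposition 2.

So the half-arc $t\ge0$ extends to an analytic path $(\mu,\zeta)$. On it $\mu=\ell\zeta$ initially, and hence always. It follows that $\hat\kappa=z_0+\zeta$ is itself an analytic path in $Z$. It is either periodic or not relatively compact in $Z$.

Let $\kappa$ be $z|_{[0,s_0]}$ followed by $\hat\kappa$. This is an analytic path, because $\hat\kappa$ initially continues along $z$. Since $\ell\kappa(s)=s$ for small $s$, the zeros of $\ell\circ\kappa$ are discrete. Away from them $\kappa(s)$ is nonlaminar, with minimal period $L$. Thus $\kappa$ lies in $\mathcal N$, and so in $\mathcal C$. If $\hat\kappa$ is not periodic, Proposition 2 gives (ii) or (iii).

Suppose finally that $\hat\kappa$ has period $\tau$. The arc $\Gamma=z((0,\varepsilon))$ is open in $Z$. By local injectivity, $\ell\hat\kappa$ is strictly monotone on any interval on which $\hat\kappa$ stays in $\Gamma$. Since $\hat\kappa(0)=\hat\kappa(\tau)$, there is a last time $t_1\in(0,\tau)$ with $\hat\kappa(t_1)\notin\Gamma$.

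On $(t_1,\tau]$ the function $\ell\hat\kappa$ increases, because it increases just after $\tau$. Its limit at $t_1$ must be $0$, since otherwise $\hat\kappa(t_1)\in\Gamma$. So $\hat\kappa|_{[t_1,\tau]}$ traverses exactly $z([0,s_0])$. Hence $\kappa$ is a reparameterization of $\hat\kappa(t_1+\cdot)$, and it can be parameterized periodically while keeping $\kappa=z$ on $[0,s_0]$. ∎

## 7. Remarks on the remaining values of $\sigma$

**Every $\sigma>0$ gives a global branch of some period $L/n$.** For fixed $\lambda$, formula (8) gives $\limsup_{n\to\infty}\sigma_n(\lambda)\le\inf_M\int aM^2=0$. For fixed $n$, $\sigma_n(\lambda)\to\infty$ as $\lambda\to\infty$. So $\sigma=\sigma_n(\lambda_*)$ for some $n$ and some $\lambda_*>\lambda_0$. The kernel of $D_{\lambda_*}$ is finite-dimensional, so there is a largest such $n$ for this $\lambda_*$. The theorem then applies with $L/n$ in place of $L$.

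**Double bifurcation.** The two further theorems in the introduction of [W] assume that (L-B) holds but that $\sigma$ is not in Walsh's set $\Sigma_1$. With $\epsilon_0$ as printed there, this case does not occur. Lemma 4 excludes the modes $n\ge2$. Walsh's zero mode solves
$$(a^3M')'=g\rho'\,(M-M(0)),\qquad M(p_0)=0,\qquad(a^3M')(0)=g\rho(0)M(0).$$
Multiplying by $M$ and integrating gives $\int a^3M'^2\le(g\rho(0)|p_0|+2b)\int M'^2$, so $M=0$ by (5). Double eigenvalues can occur in the larger range $\lambda>\lambda_0$ used here. The preceding remark gives a global branch in that case, but I make no claim about mixed-mode branches.
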